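# A short proof that mixing subshifts can have nearly linear complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Creutz, Pavlov and Rodock proved that if $f(q)/q$ is nondecreasing and $\sum 1/f(q)<\infty$, then some mixing extremely elevated staircase has word complexity $o(f)$. We give a short, self-contained proof. Mixing follows from a pointwise inequality on the circle and a count of the solutions of one linear equation. The complexity bound follows by counting windows across a single gap. The same lemmas also prove Creutz's later theorem that mixing is possible below every superlinear complexity bound.

## 1. Introduction

### Definitions

Given integers $r_n\ge1$ and $c_n\ge0$, define words
$$
B_1=0,\qquad B_{n+1}=B_n1^{c_n}B_n1^{c_n+1}\cdots B_n1^{c_n+r_n-1}B_n .
$$
Their lengths $h_n$, called *heights*, satisfy
$$
h_{n+1}=(r_n+1)h_n+r_nc_n+\binom{r_n}{2}. \tag{1}
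$$
We call the construction a *staircase* if
$$
r_n\to\infty,\qquad \frac{r_n^2}{h_n}\to0,\qquad \sum_n\frac{c_n+r_n}{h_n}<\infty. \tag{S}
$$
In that case $h_{n+1}=O(r_nh_n)$. As in [CPR], a staircase is *extremely elevated* if, in addition, $(r_n)$ is nondecreasing, $c_1\ge1$, and $c_{n+1}\ge h_n+2c_n+2r_n-2$.

The associated subshift consists of the bi-infinite sequences all of whose finite subwords occur in some $B_n$. Its *complexity* $p(q)$ is its number of words of length $q$.

The associated rank-one transformation $T$ is defined by the usual cutting and stacking. Tower $n$ has levels $I_n,TI_n,\dots,T^{h_n-1}I_n$, each of measure $w_n$. It is cut into $r_n+1$ columns of equal width. These are stacked like the copies of $B_n$ in $B_{n+1}$, with a new level for each intervening $1$. By (1) and (S) the total measure $\mu$ is finite, and we normalise it to $1$. The towers increase to the whole space, and the indicators of levels span a dense subspace of $L^2(\mu)$.

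Coding orbits by $0$ on $I_1$ and $1$ elsewhere sends $\mu$ to the empirical measure of the subshift, given by the limiting frequencies of words in $B_n$. So that measure is mixing whenever $T$ is. Throughout, mixing means strong mixing.

### Results and previous work

Adams [A] proved that the classical staircase is mixing, and Ferenczi [F] showed that its complexity is quadratic. The main theorem of Creutz, Pavlov and Rodock goes far below this.

**Theorem 1** ([CPR, Theorem 4.1]). *Let $f:\mathbb N\to\mathbb N$ be such that $f(q)/q$ is nondecreasing and $\sum 1/f(q)<\infty$. Then there is a mixing extremely elevated staircase with $p(q)/f(q)\to0$.*

The best known complexity bound is due to Creutz [C1]. Using a different family, the quasi-staircases, he obtained mixing subshifts with $p=o(f)$ for every superlinear $f$, and he proved that this is optimal. We obtain his existence theorem with staircases.

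**Theorem 2.** *If $f(q)/q\to\infty$, then there is a mixing staircase with $p(q)/f(q)\to0$.*

We also recover the general mixing theorem [CPR, Theorems 3.2 and A.3].

**Theorem 3.** *Every staircase, and in particular every extremely elevated staircase, is mixing.*

The earlier mixing proofs that we know build on Adams's scheme; see [CS1, CS2, DR, CPR]. The shortest account we know is Ryzhikov's note [R], which, like [CS2], also treats classical staircases without the condition $r_n^2/h_n\to0$. In finite measure the scheme has four steps:

1. The ergodic theorem gives weak mixing, and hence ergodicity of all powers of $T$.
2. This gives mixing at times comparable to $h_n$.
3. The Blum–Hanson argument [BH] and a block lemma then control averages along progressions of growing step.
4. A decomposition of the tower reduces arbitrary times to those averages.

The complexity bounds in [CPR, C1] come from classifying the right-special words. The recent paper [C2] on partial mixing also uses both techniques.

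### What is new

The main contribution is the proof of Theorem 1, which is complete at the end of Section 3.

- Lemma 3 bounds the averages along progressions directly, with an explicit constant. It replaces steps 1–3. No ergodic theorem, weak mixing, Blum–Hanson argument or block lemma is used.
- Expanding the square of one polynomial (Lemma 1) replaces step 4.
- A count of windows (Lemma 4) replaces the classification of right-special words. The numbers $r_n$ are chosen directly from $f$, with no recursion through the construction.

Sections 4 and 5 are short supplements proving Theorems 2 and 3. Only Section 5 uses Adams's block argument, and it is proved there in full.

The measures $\sigma_n$ below are the standard partial Riesz products of a rank-one map; see [B, CN], and [K] for staircases. Lemma 2 is a quantitative form of the familiar argument, going back to Chacon [Ch], that gaps differing by one exclude eigenvalues. No result of the cited papers is used in our proofs.

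## 2. Mixing

### Setup

Fix a staircase. The copies of $B_n$ in $B_{n+1}$ start at the positions
$$
a_{n,i}=i(h_n+c_n)+\binom i2,\qquad 0\le i\le r_n,
$$
which satisfy
$$
a_{n,i+k}-a_{n,i}=a_{n,k}+ki. \tag{2}
$$
Put
$$
P_n(z)=\sum_{i=0}^{r_n}z^{a_{n,i}},\qquad Q_{m,n}=P_mP_{m+1}\cdots P_{n-1},\qquad Q_{n,n}=1.
$$
Then $Q_{m,n}=\sum_x z^x$, where $x$ runs over the starting positions of the copies of $B_m$ from which $B_n$ is built. These positions lie in $[0,h_n-h_m]$ and are at least $h_m$ apart. Their number is
$$
Q_{m,n}(1)=w_m/w_n\le h_n/h_m. \tag{3}
$$

Fix $N\ge2$ so large that $r_n\ge2$ and $r_n^2\le h_n$ for all $n\ge N$. Let
$$
\phi=1_{I_N}-1_{TI_N},\qquad \rho(t)=\int\phi\cdot(\phi\circ T^t)\,d\mu .
$$

To prove mixing, it suffices to show that $\rho(t)\to0$ as $t\to\infty$, for each such $N$. Indeed, let $V_N$ be the space of mean-zero linear combinations of indicators of levels of tower $N$. It is spanned by translates of $\phi$, so $\rho(t)\to0$ gives $\langle F\circ T^t,F'\rangle\to0$ for all $F,F'\in V_N$. The spaces $V_N$ increase, and their union is dense among the mean-zero functions in $L^2(\mu)$.

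For $n\ge N$, let $\phi_n(x)$ be the coefficient of $z^x$ in $(1-z)Q_{N,n}$. It is the value of $\phi$ on $T^xI_n$ if $0\le x<h_n$, and it is zero for other $x$. Write $dz$ for normalised arc length on the unit circle, and set
$$
d\sigma_n=w_n\,|(1-z)Q_{N,n}(z)|^2\,dz,\qquad
\rho_n(t)=\int z^{-t}\,d\sigma_n=w_n\sum_x\phi_n(x)\phi_n(x+t).
$$
The measure $\sigma_n$ has mass $\int\phi^2d\mu\le1$. Moreover,
$$
\rho_n(t)=0\quad(|t|\ge h_n),\qquad\qquad |\rho(t)-\rho_n(t)|\le t/h_n\quad(t\ge0). \tag{4}
$$
The inequality holds because $\phi$ vanishes outside tower $n$. Only the top $t$ levels can contribute differently to $\rho(t)$ and $\rho_n(t)$, each by at most $w_n\le1/h_n$.

Finally, for $1\le k\le r_n$, define
$$
D_{n,k}(z)=\frac1{r_n+1}\sum_{i=0}^{r_n-k}z^{ki},\qquad
\varepsilon_{n,k}=\int|D_{n,k}|\,d\sigma_n,\qquad
\varepsilon_n=\max_{1\le k\le r_n}\varepsilon_{n,k}.
$$

### Reduction to progressions

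**Lemma 1.** *For $n\ge N$ and $t\ge0$,*
$$
|\rho_{n+1}(t)-\rho_n(t)|\le3\max\{\varepsilon_{n,k}:1\le k\le\min(r_n,\,1+t/h_n)\}.
$$
*Consequently, if $\varepsilon_n\to0$, then $\rho(t)\to0$.*

*Proof.* Write $r=r_n$ and $a_i=a_{n,i}$. Since $d\sigma_{n+1}=|P_n|^2\,d\sigma_n/(r+1)$,
$$
\rho_{n+1}(t)=\frac1{r+1}\sum_{i,j=0}^{r}\rho_n(t+a_i-a_j).
$$
The terms with $j=i$ give $\rho_n(t)$, and those with $j<i$ vanish by (4). By (2), the terms with $j-i=k\ge1$ give
$$
\frac1{r+1}\sum_{i=0}^{r-k}\rho_n(t-a_k-ki)=\int z^{a_k-t}D_{n,k}\,d\sigma_n .
$$
This has modulus at most $\varepsilon_{n,k}$. Since $0\le ki\le r^2\le h_n$, it vanishes unless $t-2h_n<a_k<t+h_n$. The $a_k$ are at least $h_n$ apart and $a_0=0$. So at most three values of $k$ qualify, all with $k\le1+t/h_n$. This proves the inequality.

If $h_n\le t<h_{n+1}$, then $\rho_n(t)=0$ and $|\rho(t)-\rho_{n+2}(t)|\le1/r_{n+1}$ by (4). Hence
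$$
|\rho(t)|\le3\varepsilon_n+3\varepsilon_{n+1}+1/r_{n+1}. \qquad\blacksquare
$$

### The main estimate

Away from $z=1$, each stage of the construction gives a definite amount of cancellation.

**Lemma 2.** *For $N\le m<m'$ and $|z|=1$,*
$$
|(1-z)Q_{m,m'}(z)|^2\le\frac{144}{m'-m}\,Q_{m,m'}(1)^2 .
$$

*Proof.* Fix $j\ge N$, and write $r=r_j$ and $v_i=z^{a_{j,i}}$. Let $W=P_j(z)/P_j(1)$ be the mean of $v_0,\dots,v_r$, and let $e_i=|v_i-W|$. Then
$$
\sum_{i=0}^r e_i^2=(r+1)(1-|W|^2).
$$
Consecutive gaps differ by one, so $z=(v_{i+1}/v_i)(v_{i-1}/v_i)$ for $0<i<r$. Therefore
$$
|1-z|\le|v_{i+1}-v_i|+|v_{i-1}-v_i|\le e_{i-1}+2e_i+e_{i+1}.
$$
Summing over $i$ and applying Cauchy–Schwarz gives
$$
(r-1)|1-z|\le4(r+1)\sqrt{1-|W|^2}.
$$
Since $r\ge2$, we get $|W|^2\le1-u$, where $u=|1-z|^2/144$. Multiply these bounds over $m\le j<m'$, and use $u(1-u)^M\le1/M$ with $M=m'-m$. $\blacksquare$

An average of step $k$ benefits from this cancellation at all the stages whose heights lie between $k$ and $kr_n$.

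**Lemma 3.** *Let $n\ge N$ and $1\le k\le r_n$. If $m\ge N$ and $k\le h_m<h_{m'}\le kr_n$, then*
$$
\varepsilon_{n,k}\le\frac{30}{\sqrt{m'-m}}.
$$

*Proof.* Write $r=r_n$. We have $m'\le n$ because $h_{m'}\le r^2\le h_n$. Put
$$
R=Q_{m,m'}(1),\qquad G=D_{n,k}\,Q_{N,m}\,Q_{m',n}.
$$
The coefficient of $z^s$ in $G$ is $1/(r+1)$ times the number of solutions of
$$
ki+x+y=s,
$$
where $0\le i\le r-k$, $x$ is an exponent of $Q_{N,m}$, and $y$ is an exponent of $Q_{m',n}$. We count these solutions.

- Since $0\le x<h_m\le kr$, we have $y\in[s-2kr,s]$. The exponents $y$ are at least $h_{m'}$ apart, so there are at most $2kr/h_{m'}+1\le3kr/h_{m'}$ choices of $y$.
- Given $y$, the residue of $x$ modulo $k$ is fixed. So there are at most $h_m/k+1\le2h_m/k$ choices of $x$, and then $i$ is determined.

By (3), every coefficient of $G$ is therefore at most $6h_m/h_{m'}\le6/R$. The coefficients are nonnegative, and their sum is $G(1)\le Q_{N,n}(1)/R\le1/(w_nR)$. Parseval's identity gives
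$$
\int|G|^2\,dz\le\frac6{w_nR^2}.
$$
By Cauchy–Schwarz and Lemma 2,
$$
\varepsilon_{n,k}^2\le\int|D_{n,k}|^2\,d\sigma_n
=w_n\int|(1-z)Q_{m,m'}|^2\,|G|^2\,dz\le\frac{864}{m'-m}. \qquad\blacksquare
$$

**Proposition.** *Every staircase with $r_n=O(n^2)$ is mixing.*

*Proof.* Let $r=r_n$ be large. If $h_j\le r^2$, then $j=O(\log r)$ because $h_j\ge2^{j-1}$, and so
$$
h_{j+1}/h_j=O(r_j)=O(\log^2r).
$$
Thus there is $\Lambda=O(\log^2r)$ such that every interval $[x,\Lambda x)$ with $1\le x\le r^2$ contains a height.

For each $1\le k\le r$, the interval $[k,kr]$ therefore contains at least $\lfloor\log r/\log\Lambda\rfloor$ heights. Fewer than $N$ of them have index below $N$. Lemma 3 gives
$$
\varepsilon_n=O\!\left(\sqrt{\frac{\log\log r_n}{\log r_n}}\right)\longrightarrow0,
$$
and Lemma 1 finishes the proof. $\blacksquare$

## 3. Counting words, and the proof of Theorem 1

**Lemma 4.** *For a staircase, let $h_{n-1}<q\le h_n$, and let $\nu$ be the number of integers less than $q$ in $S=\bigcup_{j\ge n}[c_j,c_j+r_j)$. Then*
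$$
p(q)\le h_n+2q(\nu+1)=O\big(q\,(r_{n-1}+\nu)\big).
$$

*Proof.* Each $B_j$ with $j>n$ consists of copies of $B_n$ separated by gaps $1^s$ with $s\in S$. Since $q\le h_n$, every subword of length $q$ occurs in some $B_n1^sB_n$ with $s\in S$. Replacing a gap length $s>q$ by $q$ does not change the subwords of length $q$. So we need only consider $\nu+1$ values of $s$, all at most $q$.

At most $h_n$ words of length $q$ occur inside $B_n$. For each $s\le q$, there are $q+s-1<2q$ windows of length $q$ in $B_n1^sB_n$ that lie in neither copy of $B_n$. This proves the inequality. Finally, $h_n=O(r_{n-1}h_{n-1})=O(r_{n-1}q)$. $\blacksquare$

**Proof of Theorem 1.**

*Parameters.* Let $g(q)=f(q)/q$ and $u_n=\min(g(2^n),n^2)$. The sequence $(u_n)$ is nondecreasing. Since $f$ is increasing, Cauchy condensation gives $\sum1/g(2^n)<\infty$, and hence $\sum1/u_n<\infty$.

As for any convergent positive series, we can choose $\lambda_n\ge1$ with $\lambda_n\to\infty$ and $\sum\lambda_n/u_n<\infty$. Set
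$$
r_n=1+\max_{j\le n}\lceil u_j/\lambda_j\rceil,\qquad c_1=1,\qquad c_{n+1}=h_n+2c_n+2r_n-2 .
$$
Then $(r_n)$ is nondecreasing, and
$$
2\le r_n\le n^2+1,\qquad \sum1/r_n<\infty,\qquad r_n=o(u_n).
$$
The last relation holds because $u_n$ increases to infinity and $\lambda_n\to\infty$.

*Mixing.* We have $r_n\to\infty$. Since $h_n\ge3^{n-1}$, also $r_n^2/h_n\to0$ and $\sum r_n/h_n<\infty$. By (1), $h_{n+1}\ge r_nc_{n+1}/4$, so
$$
\sum_n c_{n+1}/h_{n+1}\le4\sum_n1/r_n<\infty.
$$
Thus (S) holds, and the staircase is extremely elevated. It is mixing by the Proposition.

*Complexity.* Let $h_{n-1}<q\le h_n$. For $j>n$ we have $c_j\ge h_{j-1}\ge q$, so $\nu\le r_n$ in Lemma 4. Hence $p(q)=O(qr_n)$. For large $n$ we have $q>3^{n-2}\ge2^n$, so $g(q)\ge u_n$. Therefore
$$
p(q)/f(q)=O(r_n/u_n)\longrightarrow0. \qquad\blacksquare
$$

## 4. Every superlinear bound: proof of Theorem 2

Lemma 4 counts each gap length once, however many stages use it. So we repeat the same staircase step for a long time. (In [C2], $c_n$ is similarly held constant through Chacon-like stages.)

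Choose integers $1=C_1<C_2<\cdots$ such that $f(q)\ge j^3q$ whenever $j\ge2$ and $q\ge C_j$. Set
$$
r_n=j,\qquad c_n=C_j\qquad\text{for }C_j\le n<C_{j+1}.
$$
Then $r_n\to\infty$, $r_n\le c_n\le n$, and $h_n\ge2^{n-1}$. So (S) holds, and the staircase is mixing by the Proposition.

Let $C_j\le q<C_{j+1}$ with $j\ge2$, and let $h_{n-1}<q\le h_n$. Then $n\le q$, so $r_{n-1}\le j$. Every gap length less than $q$ lies in $[C_i,C_i+i)$ for some $i\le j$, so $\nu\le j^2$. Lemma 4 gives
$$
p(q)=O(j^2q)=O(f(q)/j)=o(f(q)). \qquad\blacksquare
$$

## 5. Faster growing cuts: proof of Theorem 3

We remove the restriction $r_n=O(n^2)$ by a Fourier form of Adams's block argument [A]. We keep the notation of Section 2. By Lemma 1, it suffices to prove $\varepsilon_n\to0$.

For fixed $k$, the number of heights in $[k,kr_n]$ tends to infinity, so $\varepsilon_{n,k}\to0$ by Lemma 3. Hence, for each fixed integer $L\ge2$, Lemma 1 and (4) give
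$$
\max_{h_m\le t\le2Lh_m}|\rho(t)|\le3\max_{k\le2L+1}\varepsilon_{m,k}+\frac{2L}{r_m}\longrightarrow0\qquad(m\to\infty). \tag{5}
$$

It remains to prove $\varepsilon_{n,k}\to0$ along any sequence of pairs $(n,k)$ with $k\le r_n$ and $k\to\infty$. Choose $m$ with $h_{m-1}<k\le h_m$, and put $d=\lceil h_m/k\rceil$. Then $m\to\infty$ and $h_m\le dk\le2h_m$. Since eventually $r_{m-1}^2\le h_{m-1}<r_n$,
$$
d\le2h_m/h_{m-1}=O(r_{m-1})=O(\sqrt{r_n}),\qquad dk=O(r_n^{3/2})=o(h_n).
$$

Let $A(z)=\frac1L\sum_{l=0}^{L-1}z^{ldk}$. Expanding the square and using (4) and (5), we get
$$
\int|A|^2\,d\sigma_n\le\frac1L+\max_{1\le l<L}|\rho_n(ldk)|=\frac1L+o(1).
$$
On the circle we have $|D_{n,k}|\le1$, $|(1-z^k)D_{n,k}|\le2/r_n$, and $|1-A|\le Ld\,|1-z^k|$. Therefore
$$
|D_{n,k}|\le|A|+|(1-A)D_{n,k}|\le|A|+2Ld/r_n .
$$
Integrating against $\sigma_n$ and applying Cauchy–Schwarz gives $\limsup\varepsilon_{n,k}\le L^{-1/2}$. Since $L$ is arbitrary, the proof is complete. $\blacksquare$
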